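# Global Dynamics of a Gene Regulatory Network Across All Singular Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-gene model of Plahte and Kjøglum with independent steepness parameters $0<\varepsilon_1,\varepsilon_2\ll1$. Baumgartner and Jelbart located its local bifurcations in three regimes for $\varepsilon_1/\varepsilon_2$ and conjectured much of the global picture. Without any restriction on this ratio, we prove that the system has at most one periodic orbit, that this orbit is hyperbolic and repelling, that all other solutions converge to equilibria, and that every Hopf bifurcation is nondegenerate and subcritical. The periodic orbit exists precisely between a Hopf value and a unique homoclinic value of the time-scale ratio. For $\varepsilon_1\ll\varepsilon_2$ we establish the conjectured two-parameter bifurcation set and the incomplete canard explosion, whose exponential rate we compute. Finally, we show that uniqueness fails if the ratio of the thresholds is allowed to degenerate.

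**Keywords:** gene regulatory networks, multi-parameter singular perturbations, limit cycles, canards.

## 1 Introduction

The subject of this article is the *fundamental problem* of Plahte and Kjøglum [2],

$$
\begin{aligned}
\dot x&=X+Y-2XY-\kappa_1\theta_1^{-1}x,\\
\dot y&=1-XY-\kappa_2\theta_2^{-1}y,
\end{aligned}
\qquad
X=\frac{x^{1/\varepsilon_1}}{x^{1/\varepsilon_1}+\theta_1^{1/\varepsilon_1}},\quad
Y=\frac{y^{1/\varepsilon_2}}{y^{1/\varepsilon_2}+\theta_2^{1/\varepsilon_2}}. \tag{1.1}
$$

Here $x,y\ge0$ are concentrations, $\theta_i>0$ are thresholds and $\kappa_i>0$ are scaled degradation rates. The Hill functions $X$ and $Y$ become discontinuous as $\varepsilon_1,\varepsilon_2\to0$.

Baumgartner and Jelbart [1] showed that the outcome of this limit depends on the ratio of the two small parameters. Using geometric blow-up, they analysed the regimes

$$
B_1:\ \varepsilon_2\ll\varepsilon_1,\qquad B_2:\ \varepsilon_1\sim\varepsilon_2,\qquad B_3:\ \varepsilon_1\ll\varepsilon_2
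$$

on compact subsets of $\{0<\kappa_1<\kappa_2<1\}$. Their main theorems give a saddle-node curve in each regime, a Bogdanov–Takens point in $B_2$ and $B_3$, and a possibly degenerate Hopf bifurcation and canards in $B_3$. Two groups of questions remain open in [1].

- **Global dynamics.** The total number of periodic orbits is not bounded. The criticality of the Hopf bifurcation is not determined away from the Bogdanov–Takens point or, in $B_3$, outside its scaling region.
- **The bifurcation set in $B_3$.** The homoclinic curve, its position between the Hopf and canard curves, the matching between scaling regions and the incomplete canard explosion are conjectured.

We settle these questions. Our constants do not depend on $\varepsilon_1/\varepsilon_2$, and we allow every $\kappa_1>0$.

The closest general results concern regularised two-folds. Huzak and Kristiansen [3] obtain canard cycles from the slow divergence integral, but exclude cycles that shrink to the two-fold. The cyclicity of sliding cycles is studied further in [4, 5]. Some limiting problems are also understood. The limit near the singular Bogdanov–Takens point is the quadratic Bogdanov–Takens system, treated globally in [7, 8]. The polynomial limit in $B_2$ becomes a cubic system with four invariant lines when its saddle is sent to infinity, and Kooij proved a uniqueness theorem for such systems (see [9] and the account in [10]). These results do not transfer uniformly to (1.1), because the limiting problem itself degenerates as $\varepsilon_1/\varepsilon_2\to0$.

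Our proof has three steps.

1. In a coordinate which sends the line $x=\theta_1$ to infinity, we show by averaging that all wide cycles repel.
2. For cycles of bounded width we adapt Zhang's comparison of divergence integrals [6]. System (1.1) is not in Liénard form, but a convexity correction lets us absorb the additional terms.
3. We find the signs of two Melnikov integrals by adding terms of zero integral to their integrands.

Section 2 states the results. Section 3 treats equilibria, Section 4 contains a priori estimates, and Section 5 proves uniqueness. Homoclinic orbits and canards are treated in Section 6, and the counterexample in Section 7. Section 8 lists what remains open.

## 2 Main results

Fix a compact interval $\mathcal I\subset(0,1)$ and let $\kappa_2\in\mathcal I$. Set

$$
c=1-\kappa_2,\qquad \rho=\frac{\theta_1\varepsilon_1}{\theta_2\varepsilon_2},\qquad
\bar\varepsilon=\max(\varepsilon_1,\varepsilon_2),\qquad
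\varepsilon=\bar\varepsilon\max\Big(1,\frac{\theta_2}{\theta_1}\Big).
$$

The results hold for sufficiently small constants $\delta,\rho_0>0$ which depend only on $\mathcal I$. We call the parameters *admissible* if $\varepsilon<\delta$. For fixed thresholds, this covers a whole neighbourhood of the origin in the open $(\varepsilon_1,\varepsilon_2)$-quadrant. The regimes $B_1$, $B_2$ and $B_3$ correspond to large, moderate and small values of the time-scale ratio $\rho$.

A *cycle* is a nonconstant periodic orbit. A *loop* is a homoclinic orbit together with its equilibrium. Both are called *closed orbits*. A *Hopf point* is an equilibrium with nonzero purely imaginary eigenvalues.

### 2.1 Bifurcation sets and global dynamics

We begin with a preliminary result, which makes the local results of [1] uniform in $\rho$.

**Proposition 2.1.** *Let $\bar\varepsilon<\delta$, with $\theta_1,\theta_2$ arbitrary. There are smooth functions of $\kappa_2$, independent of the thresholds,*

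$$
\kappa_{sn}=2\sqrt c-2c+O(\bar\varepsilon),\qquad
\kappa_{sn}^+=\kappa_2+o(1),\qquad
\rho_{BT}=c^{-1/2}-2+O(\bar\varepsilon),
$$

*with $\rho_{BT}'>0$ and the following properties.*

*(i) The equilibria form three branches, in order of increasing $x$: a branch $q_f$ for $\kappa_1>\kappa_{sn}$, a saddle $q_s$ for $\kappa_{sn}<\kappa_1<\kappa_{sn}^+$, and a stable node $q_n$ for $\kappa_1<\kappa_{sn}^+$. They are joined by two folds.*

*(ii) If $\rho=\rho_{BT}(\kappa_2)$, the fold at $\kappa_{sn}$ is a nondegenerate Bogdanov–Takens bifurcation in $(\kappa_1,\kappa_2)$. All other folds are nondegenerate saddle-node bifurcations.*

*(iii) If $\rho\ge\rho_{BT}(\kappa_2)$, then $q_f$ is a hyperbolic sink. Otherwise its eigenvalues cross the imaginary axis transversally at exactly one value $\kappa_1=\kappa_h$, and $q_f$ is a source below $\kappa_h$ and a sink above it.*

Define

$$
\Lambda_*=\{(\kappa_1,\kappa_2):\ \rho_{BT}(\kappa_2)>0,\ \ \kappa_{sn}(\kappa_2)<\kappa_1<\tfrac12\}.
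$$

**Theorem 2.2** (Global dynamics). *For all admissible parameters and all $\kappa_1>0$ the following assertions hold.*

*(i) System (1.1) has at most one closed orbit. If it exists, then $(\kappa_1,\kappa_2)\in\Lambda_*$, it surrounds $q_f$, and $q_f$ is a hyperbolic sink.*

*(ii) A cycle is hyperbolic and repelling. A loop is based at the hyperbolic saddle $q_s$, where the trace is positive.*

*(iii) Every solution which is not a cycle converges to an equilibrium.*

*(iv) The first Lyapunov coefficient is positive at every Hopf point.*

In particular, $q_n$ is globally attracting for $\kappa_1<\kappa_{sn}$. The next result says when the cycle exists.

**Theorem 2.3** (Homoclinic bifurcation). *Consider admissible parameters.*

*(i) Fix $\varepsilon_1,\varepsilon_2$ and $\kappa\in\Lambda_*$, and vary $\rho$ through $\theta_1/\theta_2$. At most one admissible value $\rho_{hom}(\kappa)$ gives a loop. Set $\rho_{hom}=0$ if there is none, and let $\rho_h(\kappa)\in\mathbb R$ be the value at which the trace at $q_f$ vanishes. A cycle exists if and only if*

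$$
\rho_h(\kappa)<\rho<\rho_{hom}(\kappa).
$$

*If $\rho_h$ is admissible, then $\rho_{hom}>\rho_h$.*

*(ii) If $\rho<\rho_{BT}(\kappa_2)$, there is a loop for some $\kappa_1\in(\kappa_h,\frac12)$.*

*(iii) Suppose $\rho<\rho_0$. If $\rho\ge\rho_{BT}(\kappa_2)$, there is no closed orbit for any $\kappa_1$. If $\rho<\rho_{BT}(\kappa_2)$, there is a loop for exactly one value $\kappa_1=\kappa_{hom}$, we have*

$$
\kappa_{sn}<\kappa_h<\kappa_{hom}<\tfrac12,
$$

*and a cycle exists if and only if $\kappa_h<\kappa_1<\kappa_{hom}$. The curve $\kappa_{hom}(\kappa_2)$ is smooth and tends to the Bogdanov–Takens point as $\rho_{BT}(\kappa_2)\downarrow\rho$.*

**Remark 2.4.** For $\kappa_1=\frac12$ the line $x=\theta_1$ is invariant in (1.1) itself. It can therefore serve as both the attracting and the repelling slow manifold in $B_3$, and with this choice the canard value of [1] is exactly $\frac12$. Assertion (iii) thus proves the ordering conjectured in [1, Section 2.1], along the whole curve.

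**Theorem 2.5** (Incomplete canard explosion). *Fix $\kappa_2\in(\frac34,1)$ and define*

$$
\mathcal A(Y)=\int_{1/2}^{Y}\frac{(s-\frac12)\,ds}{(s-2c)\,s(1-s)} .
$$

*As $(\rho,\varepsilon)\to(0,0)$, at arbitrary relative rates,*

$$
\frac12-\kappa_h\sim\frac{4\kappa_2-3}{8(2\kappa_2-1)}\,\rho,\qquad
-\rho\ln\Big(\frac12-\kappa_{hom}\Big)\to\mathcal A(1-2c)=\frac{\ln(1-2c)}{4c}-\frac{\ln (2c)}{2(1-2c)} .
$$

*Moreover, the maximum $Y_{\max}$ of $Y$ on the closed orbit satisfies*

$$
\mathcal A(Y_{\max})=-\rho\ln\big(\tfrac12-\kappa_1\big)+o(1),
$$

*uniformly for $\kappa_1\in(\kappa_h,\kappa_{hom}]$.*

One might hope that steep switching alone implies Theorem 2.2, whatever the thresholds. This is false.

**Theorem 2.6** (Two limit cycles). *Fix $\kappa_2\in(\frac34,1)$. For all sufficiently small $0<\varepsilon_1\le\varepsilon_2$ there are $\theta_1,\theta_2>0$ and $\kappa_1\in(0,\frac12)$ for which (1.1) has both an attracting and a repelling limit cycle.*

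### 2.2 Geometry and dynamics in phase space

All closed orbits in the admissible range turn out to lie to the left of $x=\theta_1$. The cycle is born at $q_f$, rotates clockwise and ends in a loop whose rightmost point is $q_s$. In $B_3$ the large cycles pass exponentially close to $x=\theta_1$, which is why we send this line to infinity.

Besides the Poincaré–Bendixson, Hopf and Bogdanov–Takens theorems [11], we use three classical facts about smooth planar vector fields $Z$.

- **(C1)** The interior of a closed orbit is invariant, so the divergence with respect to any smooth area form integrates to zero over it. Multiplying the area form by $e^W$ adds $\dot W$ to the divergence.
- **(C2)** Consider a convergent sequence of vector fields whose limit has finitely many equilibria. A Hausdorff limit of uniformly bounded cycles is an equilibrium, a cycle, or a union of equilibria and connecting orbits. It meets each transversal at most once [12, Ch. 2].
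- **(C3)** Let $\Gamma$ be a clockwise loop at a parameter value $\alpha_0$. Suppose that its saddle is hyperbolic with positive trace, and that the other two separatrices lie outside $\Gamma$. Then $\Gamma$ repels from the inside. Suppose also that
$$
\mathcal M_\alpha=\int_{\mathbb R}\det(Z,\partial_\alpha Z)\,e^{-\int_0^t\operatorname{div}Z}\,dt<0 .
$$
Then the loop splits transversally. Near $\Gamma$ there is one cycle for $\alpha$ slightly below $\alpha_0$, and none for $\alpha$ slightly above $\alpha_0$ [11, Ch. 6].

## 3 Equilibria and local bifurcations

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for bounds in both directions. Constants depend only on $\mathcal I$ unless stated otherwise. We decrease $\delta$ finitely many times without comment. By definition,

$$
\varepsilon_1\le\varepsilon\rho,\qquad \varepsilon_1^2\le\varepsilon\rho\,\varepsilon_2. \tag{3.1}
$$

### 3.1 Coordinates

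Measure $x$ and $y$ in units of $\theta_1$ and $\theta_2$, and time in units of $\theta_1\varepsilon_1$. Writing $x=1+\varepsilon_1u$ and $y=1+\varepsilon_2v$, we obtain

$$
\dot u=P:=X+Y-2XY-\kappa_1x,\qquad \dot v=\rho Q,\quad Q:=1-\kappa_2y-XY ,
$$

with $X_u=X(1-X)/x$ and $Y_v=Y(1-Y)/y$. The functions $x=(X/(1-X))^{\varepsilon_1}$ and $y=(Y/(1-Y))^{\varepsilon_2}$ equal $1+O(\varepsilon_i)$ in every $C^n$-norm on compact subsets of $(0,1)$. Put

$$
a=1-2X,\quad b=Y-\tfrac12,\quad \bar a=1-4c,\quad m=1-2\kappa_1,\quad \mu=1-2\kappa_1x .
$$

In the region $x<1$, where $a>0$, define

$$
F=\frac12-\frac{\mu}{2a},\qquad G=\frac{1-\kappa_2y}{Y},\qquad \Omega=\frac Xa,\qquad d\xi=\frac{du}{a},\qquad d\eta=\frac{dv}{Y}.
$$

The system becomes

$$
\dot\xi=p:=Y-F(X),\qquad \dot\eta=\rho q,\quad q:=G(Y)-X. \tag{3.2}
$$

Its divergence is $D=f+\rho h$, where

$$
f=-F_\xi=\frac{\mu\,\Omega(1-X)}{x}-\kappa_1\varepsilon_1,\qquad
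h=G_\eta=-\kappa_2\varepsilon_2-\frac{(1-\kappa_2y)(1-Y)}{y}.
$$

We shall also use

$$
\dot p=\rho Y_vQ+fp,\qquad (\ln\Omega)_\xi=\frac{1-X}{x}\ge\frac12 . \tag{3.3}
$$

Wherever $0<F<1$, set $g(\xi)=-Q|_{Y=F}$ and $\phi(\xi)=D|_{Y=F}$.

### 3.2 Proof of Proposition 2.1

The nullcline $Q=0$ is a decreasing graph $Y(X)$ with $|Y_X|\le Y/X$. Along it put $S=X+Y-2XY$ and $\mathcal K=S/x$. Equilibria are the solutions of $\mathcal K(X)=\kappa_1$, and $\mathcal K$ tends to $\infty$ as $X\to0$ and to $0$ as $X\to1$. The sign of $\mathcal K'$ is that of

$$
\Theta=X(1-X)S_X/S-\varepsilon_1,\qquad S_X=1-2Y+(1-2X)Y_X .
$$

If $Y\ge\max(X,\frac12)$, then $S_X\le0$. On the remaining arc, $Y$ stays in a compact subset of $(0,1)$ and $X\gtrsim1$. Hence $Y=c/X+O(\bar\varepsilon)$ with all derivatives on a slightly larger arc, up to $X=1$. There $\Theta$ is a regular perturbation of

$$
\frac{X(1-X)(1-c/X^2)}{X+c/X-2c},
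$$

whose zeros $\sqrt c$ and $1$ are simple. Since $\Theta(1)=-\varepsilon_1$, the function $\mathcal K$ has exactly two critical points. They are a nondegenerate minimum at $X_{sn}=\sqrt c+O(\bar\varepsilon)$ and a nondegenerate maximum with $1-X\asymp\varepsilon_1$. Their values are $\kappa_{sn}$ and $\kappa_{sn}^+$.

We have $Q_v<0$, and the determinant at an equilibrium is

$$
\rho\,Q_v\,x\,\mathcal K'X_u=\rho\,(P_uQ_v+aYX_uY_v).
$$

So the middle branch consists of saddles. If $a\le0$ and the determinant is nonnegative, then $P_u\le0$ and the eigenvalues are real. This proves (i).

Along the equilibrium curve set $\tau=-P_u/Q_v$, so that the trace is $|Q_v|(\tau-\rho)$. We have $\tau<0$ where $Y\ge\frac12$. Near $X_{sn}$, and on the arc $\mathcal C=\{X\le\frac12,\ Y\le\frac12\}$,

$$
\tau=\frac{Y-c}{Y^2}\cdot\frac{1-2Y}{1-Y}+O(\bar\varepsilon)\quad\text{in }C^1 .
$$

On $\mathcal C$ we have $Y\ge2c$. The first factor is therefore positive and nonincreasing in $Y$, while the second is nonnegative with derivative at most $-1$. Hence

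$$
d\tau/dX\gtrsim1\quad\text{on }\mathcal C. \tag{3.4}
$$

Define $\rho_{BT}=\tau(X_{sn})$. It has the stated expansion in $C^1(\mathcal I)$, and by the determinant formula it has the sign of $\frac12-X_{sn}$. Assertion (iii) and the statement on saddle-nodes follow.

For later use, note that

$$
\mathcal K(\tfrac12)=\tfrac12,\qquad g=(\kappa_1-\mathcal K)\cdot(\text{a positive smooth function}). \tag{3.5}
$$

Finally let $\rho=\rho_{BT}$ and $\kappa_1=\kappa_{sn}$, and write the system as $\dot\xi=p$, $\dot p=\mathcal R(\xi,p)$. The nondegeneracy conditions [11, Theorem 8.4] are $\mathcal R_{\xi\xi}\ne0$, $\mathcal R_{\xi p}\ne0$, and regularity of $(u,v,\kappa)\mapsto(P,Q,\operatorname{tr},\det)$.

The first follows from $\mathcal R(\xi,0)=-\rho Y_vg$ and $\mathcal K''>0$. The coefficient $\mathcal R_{\xi p}$ is the derivative of the divergence along the kernel of the linearisation. Since $\mathcal K'=0$, it equals the derivative of $|Q_v|(\tau-\rho)$ along the equilibrium curve, which is positive by (3.4). Lastly, $P=Q=0$ defines a regular surface parametrised by $(X,\kappa_2)$. In it, $\det=0$ defines a regular curve, along which the trace has nonzero derivative because $\rho_{BT}'>0$. ∎

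## 4 Geometry of closed orbits

Parameters are admissible in Sections 4–6. Subscripts $f$ and $s$ denote values at $q_f$ and $q_s$. At $\kappa_1=\kappa_{sn}$ both refer to the fold.

### 4.1 Location and a priori bounds

**Lemma 4.1.** *If there is a closed orbit $\Gamma$, then $c<\frac14$, $X_{sn}<\frac12$ and $\kappa_{sn}\le\kappa_1<\frac12$. The orbit lies in $x<1$. It consists of an upper arc $(p>0)$ and a lower arc $(p<0)$, which are graphs over an interval $(\xi_-,\xi_+)$. For a cycle, $\xi_-<\xi_f<\xi_+<\xi_s$. For a loop, $\xi_-<\xi_f\le\xi_+=\xi_s$.*

*Proof.* All solutions are bounded forward in time, and compact invariant sets lie in $x>0$, $0<y<1/\kappa_2$. On $x=1$ we have $P=m/2$, so $\Gamma$ cannot cross this line.

In $x\ge1$ we have $P_v\le0$ and $Q_u\le0$. The variational equation then preserves the quadrants $\dot u\ge0\ge\dot v$ and $\dot u\le0\le\dot v$. Thus one coordinate is monotone along any entire orbit in $x\ge1$, and no such orbit is closed.

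Suppose that $\Gamma$ is a loop based on $x=1$. Then $m=0$, and the line is the stable manifold of a saddle or the strong stable manifold of a saddle-node. Neither side of it contains both an incoming and an outgoing orbit. So $\Gamma\subset\{x<1\}$.

Write $X=1/(1+e^s)$ and $x=e^{-\varepsilon_1s}$ with $s>0$. If $\kappa_1\ge\frac12$, then

$$
f\le\frac{e^{\varepsilon_1s}-1}{2\sinh s}-\frac{\varepsilon_1}2\le\varepsilon_1^2 ,
$$

because $e^{\varepsilon_1s}-1\le\varepsilon_1s+\varepsilon_1^2(e^s-1-s)$. As $h\le-\kappa_2\varepsilon_2$, (3.1) gives $D<0$, contradicting (C1). Hence $\kappa_1<\frac12$ and $F<\frac12$. An equilibrium on or inside $\Gamma$ then has $c<XY<\frac14$. By (3.5), $X_{sn}<\frac12$ and both $q_f$ and $q_s$ lie in $x<1$.

A nullcline splits each vertical or horizontal line into at most two transversals, and each of these meets $\Gamma$ at most once. At a nonequilibrium extremum of $\xi$ we have $\ddot\xi=-\rho Y_vg\ne0$. By (3.5), $g>0$ precisely on $(\xi_f,\xi_s)$. Since a loop cannot be based at an equilibrium with positive determinant, the description of $\Gamma$ follows. ∎

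We call $\xi_+-\xi_-$ the *width* of $\Gamma$. Let $\xi_1$ be the point where $X=2c$, and let $\zeta=-\ln a$.

Where $X\gtrsim1$, the quotient $(1-x)/a$ is $\varepsilon_1$ times a uniformly smooth function of $a$, including at $a=0$. The same is then true of $F-\frac12+\frac m{2a}$ and of $f-\frac m4(\frac1a-a)$. On compact ranges of $Y$ we have $1-\kappa_2y=c+O(\varepsilon)$ and $h=-c(1-Y)+O(\varepsilon)$ in $C^2$. Consequently, where $X\gtrsim1$ and $c\le F<\frac12$, and for $m>0$ and $j=1,2$,

$$
\begin{aligned}
\partial_\zeta^j\Big[g+\frac14\Big(a+\frac ma\Big)\Big]&=O\Big(\varepsilon\Big(a+\frac ma\Big)\Big),\\
\partial_\zeta^j\Big[\phi-\frac m4\Big(\frac1a-a\Big)+\frac{\rho cm}{2a}\Big]&=O\Big(\varepsilon\rho\Big(a+\frac ma\Big)\Big).
\end{aligned}\tag{4.1}
$$

**Lemma 4.2.** *On and inside a closed orbit,*

$$
Y>2c,\qquad 1-Y\gtrsim1,\qquad |b|\lesssim\bar a,\qquad 1-x\lesssim\varepsilon, \tag{4.2}
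$$

$$
-h\asymp1,\qquad f=m\Omega(1-X)/x+O(\varepsilon\rho). \tag{4.3}
$$

*Furthermore,*

$$
\rho\lesssim m\Omega(\xi_+)\lesssim\bar a,\qquad 2\rho c\le1-c,\qquad a_f\asymp m/a_s\asymp\bar a, \tag{4.4}
$$

*and the width is $O(\bar a/\rho)$. These estimates also hold for a Hopf point, regarded as an orbit of width zero.*

*Proof.* At the lowest point of $\Gamma$ we have $1-\kappa_2y=XY<Y/2$, which forces $Y>2c$. Consider

$$
\mathcal H=\int_{Y=1/2}^{Y} b\,d\eta+\rho\int_{\xi_1}^{\xi}(X-2c)\,d\xi .
$$

It satisfies

$$
\dot{\mathcal H}=-\rho\, b\,(2c-G)+\rho\,(X-2c)\frac{\mu}{2a}. \tag{4.5}
$$

Since $2c-G$ has the sign of $b$, the function $\mathcal H$ decreases in $\xi<\xi_1$. If $\Gamma$ enters this region, it does so with $2c<Y<\frac12$. Hence $\mathcal H\lesssim\bar a^2$ on that part of $\Gamma$.

If $Y_{\max}>\frac12$, the highest point has $X=G(Y)<2c$ and so belongs to that part. The first integral in $\mathcal H$ tends to infinity as $Y\to1$, uniformly in the parameters, and is comparable to $b^2$ on compact ranges. This gives the bounds on $Y$.

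By (3.3), $2c-X\gtrsim\bar a$ for $\xi\le\xi_1-1$. Therefore $\xi_1-\xi_-\le1+O(\bar a/\rho)$. It follows that $|u|\lesssim1+1/\rho$, and hence $1-x\lesssim\varepsilon$. Estimate (4.3) follows from $(1-x)\Omega\le\varepsilon_1s/(e^s-1)\le\varepsilon_1$.

By (C1), $D$ vanishes somewhere inside $\Gamma$, so $\rho\lesssim m\Omega(\xi_+)$. The curve $Y=F$ runs between the two arcs, so $m\Omega\le\frac12-F\le\bar a/2$. The divergence $P_u+\rho Q_v$ also vanishes at some interior point, where

$$
\rho\le\frac yx\cdot\frac{1-2Y}{Y(1-Y)}\le(1+O(\varepsilon))\frac{1-2c}{2c}.
$$

This gives $2\rho c\le1-c$.

At $q_f$ and $q_s$ we have

$$
\bar a-a=2\big(G(Y)-G(\tfrac12)\big)\asymp\tfrac12-Y=\frac m{2a}+O(\varepsilon_1).
$$

Since $\varepsilon_1\lesssim\varepsilon\bar a$, this yields $a+m/a\asymp\bar a$. By (4.1), the inequalities $g_\zeta(\xi_f)\ge0\ge g_\zeta(\xi_s)$ give $m/a_f\le2a_f$ and $a_s\le2m/a_s$. This completes (4.4).

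In particular $\Omega(\xi_f)\asymp\Omega(\xi_1)$, so $\xi_f-\xi_1\lesssim1$. On the upper arc over $(\xi_f,\xi_+)$ we have $Q\le-g-Xp\le-2cp$, that is, $dv/d\xi\le-2c\rho$. Thus $\xi_+-\xi_f\lesssim\bar a/\rho$, which proves the bound on the width.

A Hopf point lies in $x<1$ by Section 3.2. The same arguments apply to it, with the vanishing of the trace in place of (C1). ∎

### 4.2 Wide orbits

We need the following limit. Put

$$
\sigma=\sqrt{\rho\bar a},\qquad z=\xi-\xi_1,\qquad \beta=b/\sigma,
$$

and in this subsection let a prime on $z$ or $\beta$ denote differentiation with respect to $\sigma t$.

**Lemma 4.3.** *Consider a sequence of parameters with $\bar a>0$, $\varepsilon\to0$, $\rho/\bar a\to0$ and $0<m\lesssim\rho\bar a$. Along a subsequence, the system converges locally uniformly to*

$$
z'=\beta,\qquad \beta'=-\gamma(z)/8, \tag{4.6}
$$

*where $\gamma$ is locally Lipschitz and strictly increasing, $\gamma(0)=0$ and $\gamma\le\frac12$. In particular, all nonconstant orbits of (4.6) are periodic.*

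*Proof.* We have $\rho\ll\sigma\ll\bar a$. On compact sets $a\asymp\bar a$, so $\mu/a=O(\rho)$ and $z'=\beta+o(1)$. Also $\beta'=YY_v(G-X)/\bar a$, where $YY_v\to\frac18$ and $G-2c=O(\sigma)$. The function $(X-2c)/\bar a$ vanishes at $z=0$, is at most $\frac12$, and has $z$-derivative $aX_u/\bar a\asymp1$ on compact sets. Apply the Arzelà–Ascoli theorem. ∎

**Proposition 4.4.** *There is $R>0$ such that the following orbits have width at most $R$: every cycle with $\oint D\,dt\le0$, and every loop whose equilibrium has nonpositive trace.*

*Proof.* For such a loop, (4.3) and (4.4) give $\bar a\asymp m/a_s\lesssim\rho$, and Lemma 4.2 applies.

Suppose there is a sequence of such cycles with $\varepsilon\to0$ and width tending to infinity. Then $\rho/\bar a\to0$. Write $\langle\cdot\rangle$ for the time average. From $\langle D\rangle\le0$ we get $\langle\mu\Omega\rangle\lesssim\rho$. Averaging (4.5) and using $X-2c\le\bar aX$ gives

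$$
\langle b^2\rangle\lesssim\bar a\,\langle\mu\Omega\rangle\lesssim\sigma^2 .
$$

Since $\langle q\rangle=0$, we have $\langle X\rangle=\langle G\rangle=2c+O(\sigma)$. The function $\Omega$ is convex in $X$, so Jensen's inequality gives $\langle\Omega\rangle\gtrsim1/\bar a$. Hence $m\lesssim\rho\bar a$, and Lemma 4.3 applies.

We claim that, along a subsequence, each cycle contains a point where $\beta$ is bounded and $\beta'\to0$. Let $\Delta=\max|\beta|$. If $\Delta$ is bounded, take the highest point. Otherwise let $\Delta\to\infty$. On the descending arc we have $0\le-\beta'\lesssim1$ by (4.2), and $|\beta|$ takes every value between $O(1)$ and $\Delta$. The integral of $\beta^2$ over one period is therefore $\gtrsim\Delta^3$. As $\langle\beta^2\rangle\lesssim1$, the scaled period is $\gtrsim\Delta^3$. The total variation of $\beta$ is at most $4\Delta$, so $\langle|\beta'|\rangle\to0$. The claim follows from Markov's inequality.

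At these points $(X-2c)/\bar a\to0$, so $z\to0$. Thus the cycles meet a fixed compact set, while their diameters diverge. They must therefore meet a fixed periodic orbit of (4.6). By continuous dependence they follow it for two revolutions, and so they cross one transversal twice. They have then already closed up within a bounded set, which is a contradiction. ∎

## 5 Uniqueness of the closed orbit

### 5.1 A convexity estimate

Let $\Gamma$ be a closed orbit of width at most $R$, or a Hopf point. We work in a small neighbourhood of the smallest $(\xi,Y)$-rectangle containing $\Gamma$. Put $\nu=m/\bar a$. By (3.3) and Lemma 4.2,

$$
X\gtrsim1,\qquad a\asymp\bar a,\qquad d\zeta/d\xi\asymp1,\qquad \rho\lesssim\nu\lesssim\bar a,\qquad |g|\lesssim\bar a .
$$

The functions $Q$ and $D$ are affine in $Y$ up to errors of order $\varepsilon$ and $\varepsilon\rho$, whereas $q_{YY}\asymp1$. We can therefore fix a constant $M$ such that

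$$
Q^+=Q+M\varepsilon q,\qquad D^+=D+mQ+M\varepsilon\nu q
$$

satisfy $0\le Q^+_{YY}\lesssim\varepsilon$ and $0\le D^+_{YY}\lesssim\varepsilon\nu$. Note that $Q=\dot v/\rho$ and $q=\dot\eta/\rho$ are time derivatives.

Let $g^+=-Q^+|_{p=0}=(1+M\varepsilon/F)g$ and $\psi=D^+|_{p=0}$. By (4.1), the first two $\zeta$-derivatives of

$$
\psi-\frac{m}{4a}(1+m-2\rho c)
$$

are $O(\varepsilon\nu)$. Since $1-2\rho c\ge c$, we obtain

$$
\psi_\zeta\asymp\nu,\qquad \psi_{\zeta\zeta}\asymp\nu,\qquad -g^+_{\zeta\zeta}\asymp\bar a . \tag{5.1}
$$

For $\lambda\ge0$ define $N_\lambda=\lambda g^+-\psi$ and $E_\lambda=D^++\lambda Q^+$. Then $E_\lambda$ is convex in $Y$, and

$$
E_\lambda=-N_\lambda(\xi)+r_\lambda(\xi)\,p+e_\lambda p^2,\qquad
0\le e_\lambda\lesssim\varepsilon(\nu+\lambda),\qquad
-(N_\lambda)_{\zeta\zeta}\asymp\nu+\lambda\bar a . \tag{5.2}
$$

The term $r_\lambda(\xi)p$ is also a time derivative. Hence

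$$
D_\lambda:=-N_\lambda+e_\lambda p^2
$$

is the divergence with respect to a smooth area form.

**Lemma 5.1.** *If $\Gamma$ is a cycle of width at most $R$, then $q_f$ is a hyperbolic sink. Every Hopf point has positive first Lyapunov coefficient.*

*Proof.* Choose $\lambda=\psi_\zeta(\xi_f)/g^+_\zeta(\xi_f)>0$. Then $N_\lambda$ is stationary at $\xi_f$, and (5.2) gives

$$
D_\lambda\ge D(q_f)+C^{-1}\nu(\zeta-\zeta_f)^2 .
$$

For a cycle, (C1) forces $D(q_f)<0$.

At a Hopf point, let $\Pi$ be the return map on a ray from $q_f$. Apply the divergence theorem to the region bounded by one revolution and the segment from $r$ to $\Pi(r)$. The flux is comparable to $r(\Pi(r)-r)$, and the integral of $D_\lambda$ is at least a positive multiple of $r^4$. So the cubic coefficient of $\Pi(r)-r$ is positive. ∎

**Lemma 5.2.** *Let $\Gamma$ be a closed orbit of width at most $R$. If $N_\lambda(\xi_-)\ge0$ and $N_\lambda(\xi_+)\ge0$ for some $\lambda\ge0$, then $D_\lambda<0$ on and inside $\Gamma$ for $\xi_-<\xi<\xi_+$.*

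*Proof.* Put $\ell=\zeta_+-\zeta_-$, $\varpi=(\zeta-\zeta_-)(\zeta_+-\zeta)$ and $\hat p=\max_\Gamma|p|$. Concavity gives $N_\lambda\gtrsim(\nu+\lambda\bar a)\varpi$.

We have $|g|\lesssim\bar a\ell$ and $|Q|\lesssim|g|+|p|$. By (3.3), on both arcs,

$$
|d(p^2)/d\zeta|\lesssim|\dot p|\lesssim\bar a^2\ell+\bar a\hat p .
$$

Integrating from an endpoint gives $\hat p^2\lesssim\bar a^2\ell^2+\bar a\ell\hat p$, so $\hat p\lesssim\bar a\ell$. Integrating again from the nearer endpoint gives $p^2\lesssim\bar a^2\varpi$ on $\Gamma$, and hence inside it. Thus $e_\lambda p^2\lesssim\varepsilon N_\lambda$. ∎

### 5.2 Comparison of cycles and the proof of Theorem 2.2

The next proof is a version of Zhang's argument [6], written with differential forms.

**Proposition 5.3.** *Every cycle satisfies $\oint D\,dt>0$.*

*Proof.* Suppose that $\oint_{\Gamma_2}D\,dt\le0$. By Proposition 4.4, Section 5.1 applies to $\Gamma_2$. By Lemma 5.1, $q_f$ is a sink and $\psi(\xi_f)<0$. Let $\Gamma_1$ be the innermost cycle on or inside $\Gamma_2$. It repels from the inside, so $\oint_{\Gamma_1}D\,dt\ge0$. From now on, $\xi_\pm$ are the endpoints of $\Gamma_1$.

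Let $\lambda=\psi(\xi_-)/g^+(\xi_-)$, which is positive because $\psi$ increases. Then $N_\lambda(\xi_-)=0$ and $N_\lambda(\xi_f)>0$. Since $\oint_{\Gamma_1}D_\lambda\,dt\ge0$, Lemma 5.2 shows that $N_\lambda(\xi_+)<0$. So $N_\lambda$ has a second zero $\xi_2\in(\xi_f,\xi_+)$. Define the positive Lipschitz function

$$
L(\xi)=\begin{cases}\lambda,&\xi_-\le\xi\le\xi_2,\\ \psi/g^+,&\text{otherwise.}\end{cases}
$$

Then $N_L\ge0$ everywhere, and $N_L=0$ outside $(\xi_-,\xi_2)$.

We also have $L'>0$ outside $[\xi_-,\xi_2]$. Indeed, fix such a $\xi$ and put $\lambda'=L(\xi)$. The function $N_{\lambda'}$ is concave in $\zeta$, positive at $\xi_f$ and zero at $\xi$. Its derivative at $\xi$ therefore has the sign opposite to that of $g^+(\xi)$, and $L'=-N_{\lambda'}'/g^+$.

Let $V=(v+M\varepsilon\eta)/\rho$, so that $\dot V=Q^+$. On and outside $\Gamma_1$ consider the form

$$
\omega=\frac{E_L}{p}\,d\xi-L\,dV .
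$$

Along orbits, $\omega=D^+dt$. In this region $p$ vanishes only where $N_L=0$. Near the left endpoint of $\Gamma_1$, the ratio $N_L/p^2$ is bounded, because $\Gamma_1$ has a quadratic turning point there. So $\omega$ is continuous and has bounded exterior derivative

$$
d\omega=\Big[Y_v\,\frac{p\,\partial_YE_L-E_L}{p^2}+L'V_v\Big]\,dv\wedge d\xi .
$$

Convexity in $Y$ gives $p\,\partial_YE_L-E_L\ge N_L\ge0$. The bracket is thus nonnegative, and it is positive for $\xi>\xi_2$. The clockwise orientation is the positive one for $dv\wedge d\xi$.

If $\Gamma_2\ne\Gamma_1$, Stokes' theorem gives $\oint_{\Gamma_2}D\,dt>\oint_{\Gamma_1}D\,dt\ge0$, a contradiction.

Hence $\Gamma_2=\Gamma_1$ and $\oint_{\Gamma_1} D\,dt=0$. Let $\Pi$ be the return map on the vertical ray above $q_f$, in an outward coordinate $r$ which vanishes on $\Gamma_1$. Then $\Pi(r)-r=O(r^2)$. For small $r>0$, close the orbit from $r$ to $\Pi(r)$ by a segment, and apply Stokes' theorem to the strip between this curve and $\Gamma_1$. Together with Liouville's formula, this gives

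$$
\ln\Pi'(r)=\int D^+dt+O(r^2)\ge c_0r+O(r^2)
$$

for some $c_0>0$. So $\Pi''(0)>0$, and $\Pi(r)>r$ for small $r<0$. This means that $\Gamma_1$ attracts from the inside, again a contradiction. ∎

*Proof of Theorem 2.2.* Assertion (iv) is contained in Lemma 5.1. By Proposition 5.3, all cycles are hyperbolic and repelling. By Lemma 4.1 they surround $q_f$ and no other equilibrium. Two of them would enclose a non-repelling cycle between them, so there is at most one. For the same reason $q_f$ cannot repel when a cycle exists. By (iv), it is then a hyperbolic sink.

Let $\Gamma$ be a loop. If its equilibrium had nonpositive trace, its width would be at most $R$ and $\psi(\xi_+)\le0$. Since $\psi$ increases, Lemma 5.2 with $\lambda=0$ would contradict (C1). So the trace is positive.

The equilibrium cannot be a saddle-node with positive trace. The only orbit converging to such a point lies on the centre manifold, where $p\sim\rho Y_vg/D<0$ by (3.3) and (3.5). It arrives from $\xi>\xi_s$, contrary to Lemma 4.1.

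Thus $\Gamma$ is based at the hyperbolic saddle $q_s$. Its other two separatrices enter $\xi>\xi_s$, because $p_\eta>0$ excludes a vertical eigenvector. By (C3), $\Gamma$ repels from the inside. An orbit just inside $\Gamma$ can converge neither to $\Gamma$ nor to a repelling cycle, so it converges to $q_f$. Hence there is no cycle, and $q_f$ is a hyperbolic sink. This proves (i) and (ii).

All solutions are bounded, and at most one equilibrium is neither attracting nor repelling. Assertion (iii) now follows from (i), (ii) and the Poincaré–Bendixson theorem. ∎

## 6 Homoclinic orbits and canards

### 6.1 Melnikov integrals and the proof of Theorem 2.3

Along a loop, let $d\mathfrak m=e^{-\int_0^t\operatorname{div}Z}dt$ and $\mathcal Lk=\dot k-k\operatorname{div}Z$. If $k$ is smooth and $k(q_s)=0$, then $k\,e^{-\int_0^t\operatorname{div}Z}\to0$ as $t\to\pm\infty$. Therefore

$$
\int\mathcal Lk\;d\mathfrak m=0. \tag{6.1}
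$$

**Lemma 6.1.** *Every loop has $\mathcal M_\rho<0$.*

*Proof.* In the coordinates (3.2), $\mathcal M_\rho=\int pq\,d\mathfrak m$. Let $\eta=\eta_F(\xi)$ be the nullcline $p=0$, and put

$$
k=\int_{\eta_F}^{\eta}p\,d\eta,\qquad k^*=p\,(\eta-\eta_F)-k .
$$

Since $p_\eta\asymp1$, we have $k\asymp k^*\asymp p^2$. Direct calculation gives $\mathcal Lk=\rho pq+fk^*-\rho hk$. As $f\ge-\varepsilon\rho$ and $-h\asymp1$, the last two terms have a positive sum for $p\ne0$. Now apply (6.1). ∎

**Lemma 6.2.** *If $\rho<\rho_0$, every loop has $\mathcal M_{\kappa_1}<0$.*

*Proof.* We use the coordinates $(u,\eta)$, in which $\operatorname{div}Z=P_u+\rho h$ and $\mathcal M_{\kappa_1}=\int\rho xq\,d\mathfrak m$. By (6.1), it suffices to find $k$ with $k(q_s)=0$ such that

$$
J:=-\rho xq+\mathcal Lk
$$

is nonnegative and not identically zero on the loop. On the loop $X\le X_s$. Also $Y\ge Y_s$, because $G(Y)=X\le G(Y_s)$ at the lowest point. Put $j=\kappa_1\varepsilon_1/\rho-h\asymp1$.

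It is enough to treat sequences of loops with $\rho,\varepsilon\to0$. After passing to a subsequence, there are two cases.

*Case 1: $\rho/\bar a\to0$.* Since $q_f$ is a sink, $m\lesssim\rho\bar a$. We first show that $m=o(\rho\bar a)$.

Otherwise, along a subsequence, (3.3) and (4.3) give $D/\rho\ge c_1e^{z/2}-C$ for $z\ge0$, and $D/\rho\ge-C$ for $z<0$. For large $E$, the region of energy at most $E$ in (4.6) has area $O(E^{3/2})$ and contains $[0,E]\times[-1,1]$. Fix $E$ so large that this lower bound has positive integral over the region.

By Lemma 4.3 and the divergence theorem, an orbit starting on the boundary of this region spirals outwards during one revolution. Together with a transversal segment, it bounds a negatively invariant disc. The disc does not contain $q_s$, because $a_s/\bar a\asymp m/\bar a^2\to0$. As $q_f$ is a sink, the disc contains a cycle. This contradicts Theorem 2.2(i).

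Hence $a_s\asymp m/\bar a=o(\rho)$. We compute

$$
\begin{aligned}
\mathcal L(X_s-X)&=-X_u\big[a_s(Y-Y_s)+\kappa_1(x_s-x)\big]+\rho j\,(X_s-X),\\
-\rho xq&=\rho x\big[G(Y_s)-G(Y)-(X_s-X)\big].
\end{aligned}
$$

Here $X_u(x_s-x)\lesssim\varepsilon_1(X_s-X)$ and $G(Y_s)-G(Y)\gtrsim Y-Y_s$. So $k=C_1(X_s-X)$, with a large fixed $C_1$, gives $J\gtrsim\rho\,(Y-Y_s+X_s-X)$.

*Case 2: $\bar a\lesssim\rho$.* The widths are bounded. Hence the loops shrink to $(X,Y)=(\frac12,\frac12)$, while $c\to\frac14$ and $\kappa_1\to\frac12$.

Write $X_u=\chi(X)$. Let $x_G(Y)$ and $P_G(Y)$ be the values of $x$ and $P$ on $X=G(Y)$, and set

$$
T(Y)=\rho j/\chi(G)-(1-2Y).
$$

The trace at $q_f$ is $-\chi(X_f)T(Y_f)$, so $T(Y_f)>0$. We have

$$
\mathcal Lq=-X_uP-qP_u=-X_uP_G+O(\varepsilon_1q^2).
$$

For $k=k_0(Y)+k_1(Y)q$ with $k_1$ bounded, expansion in $q$ gives

$$
J=X_u(k_0T-k_1P_G)+\rho q\Big[\frac{dk_0}{d\eta}-x_G+k_0\,j\,\frac{\chi'(G)}{\chi(G)}\Big]
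+\rho q^2\Big[\frac{dk_1}{d\eta}+O(|k_0|+\varepsilon)\Big].
$$

Choose $k_0$ with $k_0(Y_s)=0$ so that the first square bracket vanishes, and put

$$
k_1=k_0\,\big(T-T(Y_f)\big)/P_G .
$$

This function is smooth, since the zeros of $P_G$ are the simple zeros $Y_s$ and $Y_f$. On a fixed neighbourhood of $b=0$ we have, with all derivatives,

$$
P_G\to b^2/Y,\qquad T\to2b,\qquad k_0\to8b-8b^2+O(b^3).
$$

The last limit uses $d/d\eta\to Y^2(1-Y)\,d/dY$ and $\chi'(G)\to1-1/(2Y)$. Cancelling the factors $Y-Y_s$ and $Y-Y_f$, we find that $k_1\to8+8b+O(b^2)$ in $C^1$. On the loop we therefore have $k_0\ge0$ and

$$
J=X_uk_0T(Y_f)+\rho q^2(1+o(1)).
$$

This has the required sign. ∎

*Proof of Theorem 2.3.* Let $\mathcal O$ be the set of admissible parameters with a cycle. It is open by hyperbolicity. By (C2), at an admissible boundary point of $\mathcal O$ there is a loop, a Hopf point or a Bogdanov–Takens point. Indeed, no other equilibrium is a limit of cycles, because it is a hyperbolic saddle or has nonzero trace.

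At a parameter with a loop, the loop is the only possible limit of cycles, by Theorem 2.2. So (C3) and Lemma 6.1 show that each homoclinic value of $\rho$ is isolated, and that increasing $\rho$ through it leads out of $\mathcal O$. For $\rho<\rho_0$, Lemma 6.2 gives the same conclusion for $\kappa_1$.

(i) Closed orbits require $\rho>\rho_h$, and by (4.4) there are none for large $\rho$. As $\rho$ increases through the admissible values above $\rho_h$, one can leave $\mathcal O$ only at a loop, and one can never enter it. This proves uniqueness and the criterion for a cycle. If $\rho_h$ is admissible, the subcritical Hopf bifurcation gives cycles just above it, so $\rho_{hom}>\rho_h$.

(ii) There are cycles for $\kappa_1$ just above $\kappa_h$. At $\kappa_1=\frac12$ there is no closed orbit, Hopf point or Bogdanov–Takens point. The first boundary point of $\mathcal O$ above $\kappa_h$ is therefore a homoclinic value below $\frac12$.

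(iii) As $\kappa_1$ increases, one can enter $\mathcal O$ only at a Hopf or Bogdanov–Takens point. This proves the assertions on closed orbits for $\rho\ne\rho_{BT}(\kappa_2)$. At $\rho=\rho_{BT}(\kappa_2)$, a closed orbit would give a cycle for some $\kappa_1$. That cycle would persist for slightly larger $\rho$, which we have just excluded.

Smoothness of $\kappa_{hom}$ follows from transversality. As $\rho_{BT}(\kappa_2)\downarrow\rho$, any limit point of the homoclinic curve lies in the closure of $\mathcal O$. It must therefore be the Bogdanov–Takens point. ∎

### 6.2 Proof of Theorem 2.5

Here $\bar a\asymp1$. At a Hopf point or a closed orbit we have $D(q_f)\le0$, so $m\lesssim\rho$ and $(X_f,Y_f)\to(2c,\frac12)$. By (4.3), the Hopf condition is

$$
m\,\frac{2c(1-2c)}{\bar a}=\frac{\rho c}2\,(1+o(1)).
$$

This is the stated formula for $\kappa_h$.

On either arc of a closed orbit, (3.3) reads

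$$
\frac{d}{d\xi}\frac{p^2}{2}=\rho Y_vQ+fp. \tag{6.2}
$$

Divide $[\xi_-,\xi_+]$ into four zones, some of which may be empty:

- the *left* zone $\Omega\le\rho^{1/2}$;
- the *middle* zone $\rho^{1/2}\le\Omega\le\rho^{-1/2}$;
- the *right* zone $\Omega\ge\rho^{-1/2}$, $m\Omega\le\rho^2$;
- the remaining *end* zone.

By (3.3) and (4.4), the middle and end zones have length $O(\ln\rho^{-1})$. Outside the end zone, $F=\frac12+o(1)$.

In the middle zone $f=O(\rho^{1/2})$, so $p^2$ varies by $o(1)$ along each arc. Let $p_+$ and $p_-$ be the values of $p$ at $\xi_f$ on the upper and lower arcs. The highest point lies in the middle zone, so $Y_{\max}=\frac12+p_++o(1)$.

In the left zone $X=o(1)$ and $f=o(\rho)$. On both arcs, (6.2) gives

$$
\frac{d}{d\xi}\int_0^p\frac{s\,ds}{c\,(\frac14-s^2)}=\rho\,(1+o(1)).
$$

The integral is even in $p$, and the width is $O(1/\rho)$. Hence $p_++p_-\to0$.

In the right zone $X=\frac12+o(1)$ and $f=o(\rho)$. On the upper arc, (6.2) gives

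$$
\frac d{d\xi}\,2\mathcal A(\tfrac12+p)=-\rho\,(1+o(1)).
$$

On the upper arc in the end zone, $d(p^2)/d\xi\ge-C\rho$ and $p(\xi_+)=0$. So $p=o(1)$ there.

To the right of the middle zone we have $d\xi/d\ln\Omega=2+o(1)$, and by (4.4), $\rho\lesssim m\Omega(\xi_+)\lesssim1$. Combining these estimates,

$$
2\mathcal A(\tfrac12+p_+)=\rho\,(\xi_+-\xi_f)+o(1)=2\rho\ln(1/m)+o(1).
$$

This proves the formula for $\mathcal A(Y_{\max})$.

On a loop, $Y$ increases from $q_s$ to the highest point, so $Q\ge0$ on the lower arc. Since $\Omega_s\asymp1/m\gtrsim1/\rho$, this arc contains a point with $\Omega=\rho^{-1/2}$. There $Q\ge0$ and $Y>2c$ force $Y=2c+o(1)$. Hence $p_-\to2c-\frac12$ and $Y_{\max}\to1-2c$. Partial fractions give the stated value of $\mathcal A(1-2c)$. ∎

## 7 Degenerate thresholds and the proof of Theorem 2.6

Fix $\kappa_2$ and small $\varepsilon_1\le\varepsilon_2$. By Proposition 2.1 there is a branch of Hopf points parametrised by $\rho\in(0,\rho_{BT})$. Its first Lyapunov coefficient $l_1(\rho)$ is analytic. The value $\rho=\rho_{BT}/2$ is admissible for small $\varepsilon_2$, so $l_1>0$ there. We show that $l_1<0$ as $\rho\to0$.

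Consider the divergence $E=f+\rho h+\alpha_1p+\alpha_2q$, with constants $\alpha_i$ chosen so that its gradient vanishes at the Hopf point:

$$
f_X-\alpha_1F_X-\alpha_2=0,\qquad \rho h_Y+\alpha_1+\alpha_2G_Y=0 .
$$

These equations are solvable because the equilibrium has nonzero determinant. Put $A=X_\xi$ and $B=Y_\eta$. On the invariant ellipses of the linearised system, the second moments of $X-X_f$ and $Y-Y_f$ are in the ratio $A:\rho B$. As $E_{XY}=0$, the flux argument of Lemma 5.1 shows that $l_1$ has the sign of $AE_{XX}+\rho BE_{YY}$.

As $\rho\to0$, the Hopf point tends to a point where $f=-AF_X=0$. There $\alpha_1=-f_XG_Y$ and $f_X=-AF_{XX}$, so

$$
E_{XX}=f_{XX}+|G_Y|\,f_X^2/A .
$$

At this point $P_u=0$, and hence $Y=\frac12+O(\varepsilon_1)$. Up to errors $O(\bar\varepsilon)$ we have $a=\bar a$, $|G_Y|=1-a$ and $A=a(1-a^2)/4$.

Write

$$
f=\tfrac14wn-\kappa_1\varepsilon_1,\qquad w=\frac1a-a,\quad n=e^{\varepsilon_1s}-2\kappa_1,\quad s=\ln\frac{1+a}{1-a}.
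$$

The condition $f=0$ gives $n=2\varepsilon_1e^{\varepsilon_1s}/(w+2\varepsilon_1)$. Therefore

$$
m=\varepsilon_1(\sinh s-s)+O(\varepsilon_1^2)>0,\qquad f_X=\frac{2a\varepsilon_1}{1-a^2}+O(\varepsilon_1^2),
$$

$$
f_{XX}=e^{\varepsilon_1s}\Big[\frac{4\varepsilon_1}{a^3(w+2\varepsilon_1)}+\varepsilon_1(2w_as_a+ws_{aa})+\varepsilon_1^2ws_a^2\Big]
=-\frac{4(1+a^2)}{a(1-a^2)^2}\,\varepsilon_1^2+O(\varepsilon_1^3).
$$

The terms of order $\varepsilon_1$ in $f_{XX}$ cancel. Adding the two contributions,

$$
E_{XX}=-\varepsilon_1^2\Big[\frac{4(1-a)(1+2a-a^2)}{a(1+a)(1-a^2)^2}+O(\bar\varepsilon)\Big]<0 .
$$

Thus $l_1$ changes sign at some $\rho^*\in(0,\rho_{BT})$.

The Hopf point at $\rho^*$ is not a centre. By (3.4), $\kappa_h$ decreases with $\rho$, so $m>0$ along the whole branch. Hence $q_s\in\mathcal C$, and by (3.4) its trace is positive. If $q_f$ were a centre, its period annulus would be bounded. By analyticity and (C2), the outer boundary would consist of $q_s$ and homoclinic orbits. The divergence integrals over the cycles would tend to $+\infty$ near this boundary, although they vanish throughout the annulus.

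So the displacement $\Pi(r_0)-r_0$ is nonzero for some small $r_0$. Move $\rho$ slightly along the Hopf branch so that $l_1$ has the opposite sign. Then move $\kappa_1$ by a much smaller amount so that the trace has the original sign. The displacement now changes sign at least twice in $(0,r_0)$, in opposite directions. It is analytic, so this gives an attracting and a repelling limit cycle. ∎

## 8 Summary and outlook

For fixed thresholds and steep switching, the ratio $\varepsilon_1/\varepsilon_2$ determines where the bifurcations of (1.1) occur and how sensitive they are to $\kappa_1$. It cannot create a stable oscillation or a second cycle. In $B_3$, the saddle-node, Hopf and homoclinic curves have the arrangement conjectured in [1], and the canard explosion has an explicit profile.

Three questions are not settled here.

1. For $\rho\ge\rho_0$ we prove that the homoclinic value is unique in $\rho$. In the direction of $\kappa_1$ we prove only existence, so folds of the homoclinic curve over the $\kappa_2$-axis are not excluded in that range.
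2. As in [1], our estimates are not uniform as $\kappa_2\to1$.
3. Theorem 2.6 shows that some condition linking the thresholds to the steepness is necessary. We do not claim that $\varepsilon<\delta$ is the weakest such condition, and we have no bound on the number of cycles without it.
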